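\documentclass[11pt]{article}
\usepackage{fullpage,microtype,amsmath,amssymb,amsthm,mdframed}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\dist}{\mathsf{dist}}
\DeclareMathOperator*{\E}{\mathbf{E}}

\title{A Simple Proof of the Interactive Goldreich-Levin Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gur, Jahanara, Khodabandeh, Rajgopal, Salamatian and Shinkar (STOC 2024) proved
that a verifier, helped by an efficient but untrusted prover, can learn the $t$
heaviest Fourier characters of an $n$-variate Boolean function up to error
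$\eps$ from $\poly(t/\eps)$ random examples. We revisit this theorem, with the
following results.
\begin{itemize}
\item We give a short proof of the full theorem. The prover sends a sparse
approximation $p$ of the function $f$, and the verifier estimates a single
number, the fourth moment of the spectrum of $f-p$. The proof needs neither
hashing of the spectrum nor a general query-to-sample reduction.
\item A variant of the argument uses $O(1/\eps)$ examples, which is optimal.
The same number suffices to PAC-verify $k$-juntas, for which Gur et al.\ use
$2^k\cdot\poly(k/\eps)$ examples.
\end{itemize}
\end{abstract}

\section{Introduction}

How can one check that a list of heavy Fourier characters has no omissions?
Each listed character is easy to check, since its coefficient is an average
that can be estimated from random examples. The difficulty lies with the
exponentially many characters that are not listed. The Goldreich-Levin
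algorithm \cite{GL89,KM93} searches through them efficiently, but it needs
membership queries.

Goldwasser, Rothblum, Shafer and Yehudayoff \cite{GRSY21} studied this question
when they introduced \emph{PAC-verification}. In their setting, a verifier who
sees only random examples of a function $f$ on $n$ bits talks to an untrusted
prover who can query $f$. Their interactive Goldreich-Levin protocol uses a
number of examples that grows polynomially with $n$. Gur, Jahanara,
Khodabandeh, Rajgopal, Salamatian and Shinkar \cite{GJK24} removed the
dependence on $n$. In this work we give a simpler proof of their theorem.

\subsection{Our Results}

\subsubsection{Learning Heavy Fourier Characters}

Call a set of characters \emph{$\eps$-top} if no coefficient outside the set
exceeds a coefficient inside it by more than $\eps$, in absolute value. Our
main contribution is a new proof of the following statement.

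\begin{theorem}[{\cite[Theorem 1.1]{GJK24}}; see Theorem~\ref{thm:main} for a
formal statement]\label{thm:intro-main}
There is a three-message interactive proof in which the verifier learns an
$\eps$-top set of $t$ characters of a Boolean function from $\poly(t/\eps)$
random examples. The verifier and the honest prover run in time
$\poly(n,t,1/\eps)$.
\end{theorem}

We obtain all the parameters of the formal version,
\cite[Theorem 4.1]{GJK24}. In addition, the number of examples does not depend
on $t$, and the $o(1)$ terms in the error probabilities disappear. The whole
proof is in Section~\ref{sec:main}. It relies on Parseval's identity,
Hoeffding's inequality and, for the honest prover only, the Goldreich-Levin
algorithm. The original proof uses all three as well.

\subsubsection{Optimal Sample Complexity and Juntas}

The parameters in Section~\ref{sec:main} are chosen to keep the proof short,
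and the resulting polynomial in $1/\eps$ is large. A variant of the protocol
gives more.

\begin{theorem}[See Corollaries~\ref{cor:top} and~\ref{cor:juntas} for formal
statements]\label{thm:intro-optimal}
Theorem~\ref{thm:intro-main} holds with $O(1/\eps)$ random examples. Moreover,
$k$-juntas are PAC-verifiable to error $\eps$ under the uniform distribution
with $O(1/\eps)$ random examples.
\end{theorem}

The first bound is optimal (Proposition~\ref{prop:lower}). The second improves
the bound $2^k\cdot\poly(k/\eps)$ of \cite[Theorem 6.1]{GJK24}, within the same
bounds on time, communication and rounds. We do not treat the separate results
of \cite{GJK24} on circuit classes and unbounded provers.

\subsection{Technical Overview}

\paragraph*{The original proof.}
In \cite{GJK24} the prover names $t$ characters, and the verifier works out for
herself how large the top coefficients should be. She splits the spectrum into
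cosets of a random subspace, which isolates the heavy characters (Claim 4.3
there). She estimates the largest coefficient of each coset through the fourth
moment of that coset (Lemma 4.4, Claims 4.5 and 4.6, Theorem 4.2). She then
compares these values with estimates for the named characters (Theorem 4.3).
This takes membership queries, which are removed by a general reduction that
repeats the whole verification and takes a majority (Theorem 3.2 and
Lemma 6.2).

\paragraph*{Testing the residual.}
Let $Q(g)=\sum_\gamma\hat g(\gamma)^4$. For Boolean $f$, the number $Q(f)$ lies
between $\max_\gamma|\hat f(\gamma)|^4$ and $\max_\gamma|\hat f(\gamma)|^2$.
This is too crude to determine the largest coefficient, and isolation serves to
close the gap. However, the gap is harmless if we only want to certify that
\emph{all} coefficients of a function are small.

We therefore ask the prover for more than $t$ characters. He sends a sparse
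polynomial $p$ that matches every coefficient of $f$ to within about $\eps^2$.
This makes $Q(f-p)$ as small as about $\eps^4$. Conversely, whatever $p$ is,
the single inequality $Q(f-p)\le(\eps/2)^4$ certifies that all $2^n$
coefficients of $p$ are correct to within $\eps/2$. The verifier can then read
a top set off $p$.

\paragraph*{Obtaining the labels.}
The number $Q(f-p)$ is an average over quadruples of points that sum to zero.
The verifier plants one of her examples at a secret position of each quadruple,
and asks the prover for all the labels. Each mislabeled quadruple exposes him
with probability at least $1/4$. So he can corrupt only a few terms of a long
average, and this barely moves it.

\subsection{Related Work}

The closest work is \cite{GJK24}, which contains the only earlier proof of
Theorem~\ref{thm:intro-main} that we know of. We keep two of its ingredients.
One is hiding known examples among the prover's questions, which goes back to
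\cite{GRSY21}. The other is the fourth moment, which \cite{GJK24} combine with
the hashing of \cite{GOS11}. Our change is to apply the fourth moment once, to
the residual of an approximation supplied by the prover.

The quantity $Q(g)^{1/4}$ is the $U^2$ norm of Gowers \cite{Gow01}, and the
associated four-query test is standard (see \cite{HL11}). Tulsiani and Wolf
\cite{TW11} describe the Goldreich-Levin algorithm as splitting a function into
a sparse part and a uniform part, which is how our prover uses it. Caro et
al.\ \cite{CHI24} verify a list of characters by its total squared weight,
under promises on the spectrum. The fourth moment needs no promise.

Section~\ref{sec:optimal} borrows three further ideas. Estimating a parameter
on a random affine subspace is a familiar technique in property testing
\cite{HL13,Yos16}. Checking a long list of labels against $O(1/\eps)$ known
ones appears in \cite{GRSY21} and in \cite[Section 7]{GJK24}, where one of the
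parties then performs empirical risk minimization. Agnostically learning juntas
from their heavy coefficients is due to Gopalan, Kalai and Klivans
\cite{GKK08}.

Other recent work on verifying learning concerns statistical query algorithms
\cite{NK26} and testing against bounded classes of distinguishers \cite{BDF26}.
The measure of error in Section~\ref{sec:optimal} is similar in spirit to the
fooling distance of the latter.

\subsection{Future Directions}

We have not optimized communication or running time, and we do not know how
small they can be when the sample complexity is optimal. It would also be
interesting to know whether some test on a residual can verify
$\mathsf{AC}^0[2]$ with additive error, a goal set in \cite{GJK24}.

\section{Preliminaries}

\subsection{Interactive Proofs for Learning}

The input is a function $f\colon\F_2^n\to\{-1,1\}$. The verifier receives
independent \emph{random examples} $(w,f(w))$ with $w$ uniform in $\F_2^n$. Her
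examples and coins are private. The honest prover has query access to $f$. A
cheating prover may know all of $f$ and is computationally unbounded. The
verifier outputs an answer or $\bot$ (reject), and she always rejects a
malformed message. We take accuracy and confidence parameters in $(0,1/2)$,
which loses no generality.

\begin{fact}[Hoeffding's inequality \cite{Hoe63}]
The average of $m$ independent random variables with values in $[-R,R]$ is more
than $\lambda$ away from its expectation with probability at most
$2\exp(-m\lambda^2/(2R^2))$.
\end{fact}

\subsection{Fourier Analysis of Boolean Functions}

For $\gamma\in\F_2^n$ let $\chi_\gamma(x)=(-1)^{\langle\gamma,x\rangle}$. Every
$g\colon\F_2^n\to\R$ equals $\sum_\gamma\hat g(\gamma)\chi_\gamma$, where
$\hat g(\gamma)=\E[g\chi_\gamma]$. For Boolean $f$, Parseval's identity gives
$\sum_\gamma\hat f(\gamma)^2=1$.

\begin{definition}[$\eps$-Top Set \cite{GJK24}]
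A set $\Lambda\subseteq\F_2^n$ is \emph{$\eps$-top} for $f$ if
$|\hat f(\alpha)|\le|\hat f(\beta)|+\eps$ whenever $\alpha\notin\Lambda$ and
$\beta\in\Lambda$.
\end{definition}

\begin{fact}[Goldreich-Levin algorithm \cite{GL89,KM93}; see
{\cite[Section 3.5]{OD14}}]\label{fact:gl}
Given $\theta,\delta\in(0,1)$ and query access to $f$, one can compute in time
$\poly(n,1/\theta,\log(1/\delta))$ a list of at most $4/\theta^2$ vectors that,
with probability at least $1-\delta$, contains every $\gamma$ with
$|\hat f(\gamma)|\ge\theta$.
\end{fact}

\section{A Simple Interactive Goldreich-Levin Protocol}\label{sec:main}

This section proves the following theorem.

\begin{theorem}[Formal version of Theorem~\ref{thm:intro-main}]\label{thm:main}
For $\eps,\delta\in(0,1/2)$ and $t\le 2^n$, there is a protocol whose output
$\Lambda$ is either $\bot$ or a set of $t$ vectors in $\F_2^n$, with parameters
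\[
\left[\begin{array}{rl}
\textsf{input access type:}&\textsf{random examples}\\
\textsf{sample complexity:}&\poly(1/\eps)\cdot\log(1/\delta)\\
\textsf{communication complexity:}&n\cdot\poly(1/\eps)\cdot\log(1/\delta)\\
\textsf{number of messages:}&3\\
\textsf{verifier's running time:}&\poly(n,t,1/\eps,\log(1/\delta))\\
\textsf{prover's running time:}&\poly(n,1/\eps,\log(1/\delta))
\end{array}\right],
\]
such that the following hold for every $f\colon\F_2^n\to\{-1,1\}$.
\begin{itemize}
\item \textbf{Completeness:} With the honest prover,
$\Pr[\Lambda\text{ is an $\eps$-top set}]\ge1-\delta$.
\item \textbf{Soundness:} With any prover,
$\Pr[\Lambda\ne\bot\text{ and $\Lambda$ is not $\eps$-top}]\le\delta$.
\end{itemize}
\end{theorem}

The completeness condition of \cite[Theorem 4.1]{GJK24} asks for an
$\frac\eps3$-top set. To meet it, run the protocol with $\eps/3$ in place of
$\eps$.

\subsection{Sketches and the Fourth Moment}

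A \emph{quadruple} is a tuple $(x_1,x_2,x_3,x_4)$ of points of $\F_2^n$, not
necessarily distinct, whose sum is zero. In a uniformly random quadruple, any
three entries are independent and uniform, and they determine the fourth.
Recall that $Q(g)=\sum_\gamma\hat g(\gamma)^4$. We need the following standard
identity.

\begin{lemma}\label{lem:identity}
For $g\colon\F_2^n\to\R$ and a uniformly random quadruple,
$\E[g(x_1)g(x_2)g(x_3)g(x_4)]=Q(g)$.
\end{lemma}
\begin{proof}
Substitute
$g(x_4)=\sum_\gamma\hat g(\gamma)\chi_\gamma(x_1)\chi_\gamma(x_2)\chi_\gamma(x_3)$.
Since $x_1,x_2,x_3$ are independent, the term of $\gamma$ has expectation
$\hat g(\gamma)\cdot\hat g(\gamma)^3$.
\end{proof}

\begin{definition}[Sketch]
For an integer $M\ge2$, an \emph{$M$-sketch} is a function
$p=\sum_{\gamma\in L}c_\gamma\chi_\gamma$, given by its list of terms, where
$|L|\le4M^2$ and each $c_\gamma\in[-1,1]$ is a multiple of $1/M$.
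\end{definition}

Note that every $M$-sketch satisfies $|b-p(x)|\le5M^2$ for all $x$ and all
$b\in\{-1,1\}$.

\begin{lemma}\label{lem:sketch}
Given query access to $f$, one can compute in time $\poly(n,M,\log(1/\delta))$
an $M$-sketch $p$ that satisfies $Q(f-p)\le5/M^2$ with probability at least
$1-\delta/2$.
\end{lemma}
\begin{proof}
Obtain $L$ from Fact~\ref{fact:gl} with $\theta=1/M$. Estimate each
$\hat f(\gamma)$, for $\gamma\in L$, to within $1/(2M)$ by an average over
$O(M^2\log(M/\delta))$ random points. Allow each of these two steps a failure
probability of $\delta/4$. Let $c_\gamma$ be the estimate rounded to the
nearest multiple of $1/M$. If neither step fails, then
\[
Q(f-p)=\sum_{\gamma\in L}(\hat f(\gamma)-c_\gamma)^4
+\sum_{\gamma\notin L}\hat f(\gamma)^4
\le\frac{4M^2}{M^4}+\frac1{M^2}\sum_\gamma\hat f(\gamma)^2=\frac5{M^2}.\qedhere
\]
\end{proof}

Let $\mathsf{Top}_t(p)$ consist of the $t$ vectors $\gamma\in\F_2^n$ with the
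largest values of $|\hat p(\gamma)|$, with ties broken lexicographically. It
can be computed in time $\poly(n,t,M)$ by sorting the nonzero terms of $p$ and
padding if necessary.

\begin{claim}\label{clm:top}
If $|\hat f(\gamma)-\hat p(\gamma)|\le\eps/2$ for all $\gamma$, then
$\mathsf{Top}_t(p)$ is $\eps$-top for $f$. In particular, this holds if
$Q(f-p)\le(\eps/2)^4$.
\end{claim}
\begin{proof}
For $\alpha$ outside the set and $\beta$ inside it,
$|\hat f(\alpha)|\le|\hat p(\alpha)|+\frac\eps2\le|\hat p(\beta)|+\frac\eps2
\le|\hat f(\beta)|+\eps$.
\end{proof}

\subsection{The Protocol}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $M=\lceil12/\eps^2\rceil$, so that $8/M^2\le(\eps/2)^4$. Set $K=5M^2$ and
$m=\lceil2K^8M^4\ln(4/\delta)\rceil$.

\begin{mdframed}
\textbf{Protocol 1: Learning the top $t$ Fourier characters}
\begin{enumerate}
\item The prover sends an $M$-sketch $p$. (The honest prover uses
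Lemma~\ref{lem:sketch}.)
\item For each $i\in[m]$, the verifier draws an example $(w_i,f(w_i))$, a
secret uniform position $j_i\in[4]$, and a uniformly random quadruple
$X_i=(x_{i,1},\dots,x_{i,4})$ subject to $x_{i,j_i}=w_i$. She sends
$X=(X_1,\dots,X_m)$.
\item The prover sends labels $b_{i,j}\in\{-1,1\}$. (The honest prover sends
$b_{i,j}=f(x_{i,j})$.)
\item The verifier checks that $b_{i,j_i}=f(w_i)$ for all $i$, and that
\[
Z:=\frac1m\sum_{i=1}^m\prod_{j=1}^4\bigl(b_{i,j}-p(x_{i,j})\bigr)\le\frac6{M^2}.
\]
She outputs $\mathsf{Top}_t(p)$ if both checks pass, and $\bot$ otherwise.
\end{enumerate}
\end{mdframed}

Fix any prover and fix his coins. Then $p$ is fixed, and the labels are a
function of $X$. For every choice of the secret positions, the $X_i$ are
independent uniformly random quadruples, because the $w_i$ are independent and
uniform. Hence \emph{the secret positions are independent of $X$}.

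Let $Z^*$ be the value that $Z$ would take with the true labels. It is an
average of $m$ independent terms in $[-K^4,K^4]$, each with expectation
$Q(f-p)$ by Lemma~\ref{lem:identity}. By Hoeffding's inequality and the choice
of $m$, with probability at least $1-\delta/2$ we have
\begin{equation}\label{eq:conc}
|Z^*-Q(f-p)|\le1/M^2.
\end{equation}

\paragraph{Completeness:}
With probability at least $1-\delta$, both \eqref{eq:conc} and
$Q(f-p)\le5/M^2$ hold. All labels are correct, so $Z=Z^*\le6/M^2$ and the
verifier accepts. Her output is $\eps$-top by Claim~\ref{clm:top}.

\paragraph{Soundness:}
Let $s$ be the number of quadruples that receive at least one wrong label.
Given $X$, the labels are fixed, while the secret positions are still
independent and uniform. So, given $X$, the first check passes with probability
at most $(3/4)^s\le e^{-s/4}$. Consequently, the probability that it passes and
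$s>4\ln(2/\delta)$ is at most $\delta/2$.

Thus, outside an event of probability at most $\delta$, acceptance implies both
\eqref{eq:conc} and $s\le4\ln(2/\delta)$. The averages $Z$ and $Z^*$ differ in
at most $s$ terms, so in that case $|Z-Z^*|\le2K^4s/m\le1/M^2$. Therefore
\[
Q(f-p)\le Z^*+\frac1{M^2}\le Z+\frac2{M^2}\le\frac8{M^2}\le(\eps/2)^4,
\]
and the output is $\eps$-top by Claim~\ref{clm:top}.

\paragraph{Parameters:}
The verifier uses $m=\poly(1/\eps)\cdot\log(1/\delta)$ examples. The three
messages have $O(M^2(n+\log M))$, $4mn$ and $4m$ bits. The verifier evaluates
$p$ at $4m$ points and computes $Z$ and $\mathsf{Top}_t(p)$. The honest prover
runs Lemma~\ref{lem:sketch} once and makes $4m$ further queries.
\end{proof}

\section{Optimal Sample Complexity and PAC-Verification for Juntas}
\label{sec:optimal}

This section is not needed for Theorem~\ref{thm:main}. We replace the product
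of four values by a statistic that is less sensitive to wrong labels. For an
integer $B\ge1$ and a real function $g$ on a Boolean cube of any dimension, let
\[
N_B(g)=\max\Bigl\{\E[gh]\;:\;|h(x)|\le1\text{ for all }x,\ \
\sum\nolimits_\gamma|\hat h(\gamma)|\le B\Bigr\}.
\]
Since $h=\pm\chi_\gamma$ is allowed,
$\E[gh]=\sum_\gamma\hat g(\gamma)\hat h(\gamma)$, and $|h|\le1$, we have
\begin{equation}\label{eq:N}
\max_\gamma|\hat g(\gamma)|\le N_B(g)\le B\max_\gamma|\hat g(\gamma)|
\le B\,Q(g)^{1/4},
\qquad |N_B(g)-N_B(g')|\le\E|g-g'|.
\end{equation}

\begin{theorem}\label{thm:optimal}
Let $B\ge1$ be an integer, let $\eta,\delta\in(0,1/2)$, and put
$M=\lceil40B^2/\eta^2\rceil$. There is a three-message protocol in which the
verifier uses $O(\log(1/\delta)/\eta)$ random examples and outputs $\bot$ or an
$M$-sketch $p$, with the following guarantees.
\begin{itemize}
\item \textbf{Completeness:} With the honest prover, she outputs a sketch with
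$N_B(f-p)\le\eta$ with probability at least $1-\delta$.
\item \textbf{Soundness:} With any prover, she outputs a sketch with
$N_B(f-p)>\eta$ with probability at most $\delta$.
\end{itemize}
The communication is $n\cdot\poly(B/\eta)\cdot\log(1/\delta)$, and both parties
run in time $\poly(n,B/\eta,\log(1/\delta))$.
\end{theorem}

\subsection{Testing the Residual on Random Subspaces}

A \emph{random affine map} $\phi\colon\F_2^d\to\F_2^n$ is given by
$\phi(u)=Au+v$, where the matrix $A$ and the vector $v$ are independent and
uniform. It need not be injective.

\begin{lemma}\label{lem:restrict}
For $g\colon\F_2^n\to[-K,K]$ and a random affine map
$\phi\colon\F_2^d\to\F_2^n$,
\[
N_B(g)\le\E_\phi N_B(g\circ\phi)\le B\bigl(Q(g)+3K^4/2^d\bigr)^{1/4}.
\]
\end{lemma}
\begin{proof}
Let $h$ attain the maximum in $N_B(g)$. Each $\chi_\gamma\circ\phi$ is a
character up to sign, so $h\circ\phi$ is allowed in the definition of
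$N_B(g\circ\phi)$. Each point $\phi(u)$ is uniform, and hence
\[
\E_\phi N_B(g\circ\phi)\ge\E_{\phi,u}[g(\phi(u))h(\phi(u))]=N_B(g).
\]

For the upper bound, Lemma~\ref{lem:identity} gives
$\E_\phi Q(g\circ\phi)=\E\prod_{j=1}^4g(\phi(u_j))$, where $(u_1,\dots,u_4)$ is
a random quadruple in $\F_2^d$. The points $u_1,u_2,u_3$ are distinct except
with probability at most $3/2^d$. If they are distinct, then $u_1+u_2$ and
$u_1+u_3$ are linearly independent. In that case $(\phi(u_j))_j$ is a uniformly
random quadruple, and the product has expectation $Q(g)\ge0$. Otherwise the
product is at most $K^4$. Thus $\E_\phi Q(g\circ\phi)\le Q(g)+3K^4/2^d$. Now
apply \eqref{eq:N} and Jensen's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
Set $K=5M^2$, $d=\lceil\log_2(3K^4M^2)\rceil$,
$q=\lceil(8/\eta)\ln(4/\delta)\rceil$ and $r=\lceil4K^2/\eta\rceil$.

\begin{mdframed}
\textbf{Protocol 2: Verifying a sketch with few examples}
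\begin{enumerate}
\item The prover sends an $M$-sketch $p$. (The honest prover uses
Lemma~\ref{lem:sketch}.)
\item For each $i\in[q]$, the verifier draws an example $(w_i,f(w_i))$, a
secret uniform position $(j_i,u_i)\in[r]\times\F_2^d$, and independent random
affine maps $\phi_{i,1},\dots,\phi_{i,r}$. She resets the constant term of
$\phi_{i,j_i}$ so that $\phi_{i,j_i}(u_i)=w_i$. She sends all $qr$ maps.
\item The prover sends tables $F_{i,j}\colon\F_2^d\to\{-1,1\}$. (The honest
prover sends $f\circ\phi_{i,j}$.)
\item The verifier checks that $F_{i,j_i}(u_i)=f(w_i)$ for all $i$, and that
\[
Z:=\frac1{qr}\sum_{i,j}N_B(F_{i,j}-p\circ\phi_{i,j})\le\frac\eta2.
\]
She outputs $p$ if both checks pass, and $\bot$ otherwise.
\end{enumerate}
\end{mdframed}

Fix the prover's coins, and put $g=f-p$ and $\mu=\E_\phi N_B(g\circ\phi)$. For
every choice of the secret positions, the maps sent are independent random
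affine maps. So the secret positions are independent of the maps. Let $Z^*$ be
the value of $Z$ with the true tables. Its terms lie in $[0,K]$, and
$qr\ge32K^2\ln(4/\delta)/\eta^2$. By Hoeffding's inequality,
$|Z^*-\mu|\le\eta/4$ with probability at least $1-\delta/2$.

\paragraph{Completeness:}
If $Q(g)\le5/M^2$, then Lemma~\ref{lem:restrict} gives
$N_B(g)\le\mu\le B(6/M^2)^{1/4}\le\eta/4$. So with probability at least
$1-\delta$ we have both $N_B(g)\le\eta$ and $Z=Z^*\le\eta/2$.

\paragraph{Soundness:}
Let $a_i$ be the fraction of wrong entries in the tables
$F_{i,1},\dots,F_{i,r}$, and let $a$ be the average of the $a_i$. Given the
maps, the first check passes with probability $\prod_i(1-a_i)\le e^{-qa}$. So
the probability that it passes and $a>\eta/8$ is at most $\delta/4$. If
$a\le\eta/8$, then $|Z-Z^*|\le2a\le\eta/4$ by \eqref{eq:N}. Hence, outside an
event of probability at most $\delta$, acceptance implies
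\[
N_B(g)\le\mu\le Z^*+\eta/4\le Z+\eta/2\le\eta.
\]

\paragraph{Parameters:}
The verifier uses $q$ examples. After the sketch, the messages have $qrn(d+1)$
and $qr2^d$ bits, and $M$, $r$ and $2^d$ are all $\poly(B/\eta)$. Each term of
$Z$ is the value of a linear program of size $\poly(B/\eta)$, so it can be
computed in polynomial time. The variables of this program are the values of
$h$ and upper bounds on the numbers $|\hat h(\gamma)|$.
\end{proof}

\subsection{Top Fourier Characters}

Take $B=1$ and $\eta=\eps/2$, and output $\mathsf{Top}_t(p)$. By \eqref{eq:N}
and Claim~\ref{clm:top}, we obtain the following.

\begin{corollary}\label{cor:top}
Theorem~\ref{thm:main} holds with sample complexity $O(\log(1/\delta)/\eps)$.
\end{corollary}

A standard two-point argument shows that this is optimal up to a constant
factor.

\begin{proposition}\label{prop:lower}
Let $t=1$, $\eps\le1/3$, $\delta\le1/4$ and $2^n\ge8/\eps$. If a verifier uses
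at most $q$ examples and has the completeness and soundness of
Theorem~\ref{thm:main}, then $q\ge\ln(1/(2\delta))/(3\eps)$.
\end{proposition}
\begin{proof}
For a $\pm1$-valued function $\sigma$ of $x_3,\dots,x_n$, consider the Boolean
function
\[
f_\sigma=\tfrac{1+\sigma}2\,(-1)^{x_1}+\tfrac{1-\sigma}2\,(-1)^{x_2}.
\]
Its coefficients at the unit vectors $e_1,e_2$ are $(1\pm\E\sigma)/2$, and all
others have absolute value at most $1/2$. As $2^n\ge8/\eps$, we can choose
$\sigma$ with mean $\rho\in(2\eps,3\eps]$. Change it from $1$ to $-1$ on a
$\rho$ fraction of its domain, to get $\sigma'$ with mean $-\rho$. Then
$\{e_1\}$ is the only $\eps$-top singleton for $f_\sigma$, and it is not
$\eps$-top for $f_{\sigma'}$. The two functions differ on a $\rho/2$ fraction
of the inputs.

Run the honest prover for $f_\sigma$ when the input is $f_{\sigma'}$. With
probability $(1-\rho/2)^q\ge e^{-\rho q}$, all $q$ examples are labeled as they
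would be under $f_\sigma$. By completeness, the verifier outputs $\{e_1\}$ with
probability at least $e^{-\rho q}-\delta$. By soundness this is at most
$\delta$, which gives the bound.
\end{proof}

\subsection{Juntas}

A \emph{$k$-junta} is a function $h\colon\F_2^n\to\{-1,1\}$ that depends on at
most $k$ variables. Let $\dist(f,h)=\Pr_x[f(x)\ne h(x)]=(1-\E[fh])/2$. Call a
$k$-junta \emph{$\eps$-optimal} if its distance to $f$ is within $\eps$ of the
minimum over all $k$-juntas.

\begin{corollary}\label{cor:juntas}
For $1\le k\le n$, there is a three-message protocol in which the verifier uses
$O(\log(1/\delta)/\eps)$ random examples and outputs $\bot$ or a $k$-junta.
With the honest prover, she outputs an $\eps$-optimal junta with probability at
least $1-\delta$. With any prover, she outputs a junta that is not
$\eps$-optimal with probability at most $\delta$. The communication is
$n\cdot\poly(2^k/\eps)\cdot\log(1/\delta)$, the prover runs in time
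$\poly(n,2^k/\eps,\log(1/\delta))$, and the verifier runs in time
$\poly(n,2^{k^2},1/\eps^k,\log(1/\delta))$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:optimal} with $B=2^k$ and $\eta=\eps$. If the verifier
accepts $p$, she outputs a $k$-junta $h$ that maximizes $\E[ph]$. Every
$k$-junta satisfies $\sum_\gamma|\hat h(\gamma)|\le2^k$. So $N_B(f-p)\le\eps$
implies $|\E[fh]-\E[ph]|\le\eps$ for all $k$-juntas $h$. The output then
maximizes $\E[fh]$ up to $2\eps$, and hence is $\eps$-optimal.

It remains to find the maximizer. For a set $S$ of at most $k$ variables, let
$p_S$ be the sum of the terms of $p$ that involve only variables in $S$. If $h$
depends only on $S$, then $\E[ph]=\E[p_Sh]\le\E|p_S|$, with equality for
$h=\operatorname{sgn}(p_S)$, where $\operatorname{sgn}(0)=1$. Let $I$ be the
set of variables that occur in terms of $p$ of degree at most $k$. Then
$|I|\le4kM^2$ and $p_S=p_{S\cap I}$. So it suffices to try the at most
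$(4kM^2+1)^k=\poly(2^{k^2},1/\eps^k)$ sets $S\subseteq I$ of size at most $k$.
Each takes time $\poly(n,2^k,M)$.
\end{proof}

\end{document}
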